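\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\m}{\mathbf m}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{subsct}[theorem]{}

\begin{document}

\title[The Esteves--Kleiman bounds on leaves]
{Elementary proofs of the Esteves--Kleiman bounds on leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F75 (primary), 14H20, 14H50, 32S65 (secondary)}
\keywords{Foliations, invariant curves, residues}

\begin{abstract}
Let $C$ be a projective leaf of a one-dimensional foliation, in any
characteristic. Esteves and Kleiman bounded its arithmetic genus in two
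ways: by its multiplicities at infinitely near points and, in projective
space, by the colength of its K\"ahler differentials in its dualizing
sheaf. We give short proofs of both theorems, including the case of
equality in the second. Both proofs take place on the normalization of
$C$. One counts the zeros and poles of a vector field, and the other adds
up the residues of a single differential.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e's work \cite{P} of 1891 on algebraic integrability raised the
problem of bounding the algebraic curves left invariant by a polynomial
vector field. The singularities of the curve are the main obstacle. In
the plane, Cerveau and Lins Neto \cite{CLN} settled the case of nodal
curves, and du Plessis and Wall \cite{PW} obtained a bound involving the
Tjurina number. On an arbitrary smooth variety, Campillo, Carnicer and
Garc\'\i a de la Fuente \cite{CCF} obtained one involving infinitely near
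points. In \cite{EK}, Esteves and Kleiman sharpened the last bound and
carried that of du Plessis and Wall over to space curves. These are the
two main results of \cite{EK}, Thms.~5.3 and 6.1, and our purpose is to
prove them more simply.

Work over an algebraically closed field $k$ of characteristic $p\ge0$.
Consider a foliation $\eta\colon\Omega^1_X\to\cL$ with singular locus $S$,
and a reduced projective curve $C\subseteq X$ that is a leaf; the
definitions are recalled in Subsection~4.1. For $X$ smooth, the first
theorem states that
\begin{equation}
2p_a(C)-2-\deg(\cL|C)\le
\sum_{P,\,Q}e(C,Q)\bigl(e(C,Q)-2+i(P,Q)+\epsilon(C,Q)\bigr).\tag{1.1}
\end{equation}
In the sum, $P$ is a singular point of $C$, and $Q$ is infinitely near to
$P$. The integer $e(C,Q)$ is a multiplicity, $i(P,Q)$ counts the
exceptional divisors through $Q$, and $\epsilon(C,Q)\in\{0,1\}$ is a
correction that vanishes when $p=0$. This is our Theorem~4.3.

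The proof in \cite{EK} passes through the colength $\lambda(C)$ of the
image of $\Omega^1_C$ in the dualizing sheaf. It draws on Rosenlicht's
duality, on the Milnor formula of Buchweitz and Greuel \cite{BG}, and on
Lipman's theorem \cite{L} about free modules of derivations. We use none
of these. Instead, we bound from below the order of the vector field along
each branch of $C$, in Lemma~4.2, and add up.

Counting on the normalization goes back at least to \cite{CLN}, Prop.,
p.~885, and following the field through blowups is the method of
\cite{CCF}. Our point is that, applied to one branch at a time, these
ideas give the sharper bound (1.1) in a few lines. When $p=0$, the
estimate we need is a known consequence of Seidenberg's theorems
\cite{S1}, \cite{S2}, but we prove it directly.

Like \cite{EK}, we need the Hironaka--Noether bound on the colength of a
local ring in its blowup. Algebraists know it as the inequality
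$e_1\le e(e-1)/2$ between Hilbert coefficients; see Kirby \cite{K}, and see
Hanumanthu and Huneke \cite{HH} for refinements based on the
Eakin--Sathaye theorem. Proposition~2.3 proves it by exhibiting $e(e-1)/2$
spanning elements. The filtration behind them is equivalent to the one in
\cite{EK}, Prop.~3.1, which was inspired by work of Stevens.

For the second theorem, let $X=\PP^n$ and $\cL=\cO_X(m-1)$, and suppose
that $p$ does not divide $d:=\deg C$. The theorem states that
\begin{equation}
2p_a(C)-(d-1)(m-1)\le\lambda(C),\tag{1.2}
\end{equation}
and that equality forces $C\cap S$ to be a subscheme of degree $m+1$ of an
invariant line. This is our Theorem~5.4. A comparison of Euler
characteristics, which we reproduce from \cite{EK} as Proposition~5.1,
turns (1.2) into the inequality $\deg(C\cap S)\ge m+1$. The substance of
the theorem lies in the latter.

In \cite{EK}, that inequality is deduced from Mumford's results on
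regularity and from \cite{EK2}, Cor.~4.5, which rests on the nonvanishing
of the map $H^1(\Omega^1_X)\to H^1(\Omega^1_C)$. Chardin, Hassanzadeh,
Polini, Simis and Ulrich \cite{CHPSU} have since obtained bounds of the
same kind from the local cohomology of Koszul cycles. Here we write the
foliation as $\sum a_i\,\partial/\partial x_i$ and read $a_0/x_0$ as a
rational differential on $C$. If $a_0/x_0$ vanished on $C\cap S$, the
residues of this differential would add up to $d$, which is impossible.
Linear algebra does the rest, the case of equality included.

This argument, Lemma~5.3, makes explicit for curves the obstruction found
in \cite{EK2}, Prop.~3.3(1), which refines a theorem of Jouanolou
\cite{J}, Prop.~4.2, p.~130. The degree arises as a sum of residues in
\cite{EK2}, Props.~2.1 and 2.2, as well, and a similar computation
underlies the Camacho--Sad formula; see \cite{FMST}, Sec.~2, for that
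formula in any characteristic. What we remove is the surrounding
cohomology and the theory of regularity.

Section~2 lists the textbook facts that we assume and proves the
Hironaka--Noether bound. Section~3 deals with infinitely near points, and
Section~4 proves (1.1). Section~5 proves (1.2); it depends only on
Subsections~2.1 and 4.1 and on Lemma~2.2. No result of \cite{EK} or
\cite{EK2} is assumed anywhere.

\section{Curves and their blowups}

\begin{subsct}\emph{Branches.}
A \emph{curve} is a reduced $k$-scheme $C$ of finite type and pure
dimension~1. A \emph{branch} at a closed point $P$ is a point $\Gamma$ of
the normalization $\overline C$ lying over $P$. Write $\ord_\Gamma$ for
its valuation and $t_\Gamma$ for a local parameter.

Let $(A,\m)$ be the local ring of $C$ at $P$, and $\overline A$ its
normalization. The number $\delta(C,P):=\dim_k\overline A/A$ is finite,
and the completion $\widehat A$ is a local subring of finite codimension
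in $\prod_\Gamma k[[t_\Gamma]]$, where $\Gamma$ runs through the branches
at $P$. The multiplicity of $C$ at $P$ is given by
\[
e(C,P)=\sum_\Gamma e(\Gamma,P),\quad\text{where}\quad
e(\Gamma,P):=\min_{f\in\m}\ord_\Gamma f.
\]

Suppose $C$ is projective, and put $p_a(C):=1-\chi(\cO_C)$. Then
\begin{equation}
\deg\Omega^1_{\overline C}=-2\chi(\cO_{\overline C})
=2p_a(C)-2-2\sum_P\delta(C,P).\tag{2.1.1}
\end{equation}
We also use the residue theorem: the residues of a rational differential
on $\overline C$ have sum $0$ in $k$. See \cite{Se}, Ch.~II, and apply it
to each component.

Finally, the dualizing sheaf $\omega_C$ is torsion free, and
$\chi(\omega_C)=p_a(C)-1$. There is a natural map
$\gamma\colon\Omega^1_C\to\omega_C$, bijective on the smooth locus. The
length of its cokernel is denoted by $\lambda(C)$.
\end{subsct}

The following observation serves in both theorems.

\begin{lemma}
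Let $R$ be a commutative $k$-algebra, and $V$ a subspace containing $1$.
Let $V^j$ be the span of the products of $j$ elements of $V$, with
$V^0:=k\cdot1$ and $V^{-1}:=0$. If one inclusion in the chain
\[
V^{-1}\subseteq V^0\subseteq V^1\subseteq V^2\subseteq\dotsb
\]
is an equality, then so are all the later ones.
\end{lemma}

\begin{proof}
If $V^{-1}=V^0$, then $R=0$. For the other inclusions, multiply by $V$.
\end{proof}

\begin{proposition}[Hironaka--Noether bound]
Let $(A,\m)$ be the local ring of a curve at a closed point $P$ of
multiplicity $e$, and $B$ the ring of the blowup of $\m$. Then
$\dim_kB/A\le e(e-1)/2$.
\end{proposition}

\begin{proof}
As $k$ is infinite, some $x\in\m$ has order $e(\Gamma,P)$ on every branch
$\Gamma$ at $P$. Then $\m\overline A=x\overline A$, so the blowup has the
single chart
\begin{equation}
B=A[\m/x]=\bigcup_{j\ge0}\m^j/x^j\subseteq\overline A.\tag{2.3.1}
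\end{equation}
Put $R:=B/xB$. Since $\overline A/B\cong x\overline A/xB$, we have
$\dim R=\dim\overline A/x\overline A=e$.

Let $V$ be the image of $\m/x$ in $R$. Then $V^j$ is the image of
$\m^j/x^j$, so the $V^j$ exhaust $R$. By Lemma~2.2, $\dim V^j\ge j+1$ for
$j<e$. Hence we can choose elements $b_j\in\m^j/x^j$, for $0\le j<e$,
whose images form a basis of $R$.

Iterating the equation $B=\sum kb_j+xB$ gives $B=\sum k[x]b_j+x^NB$ for
all $N$. But $x^NB\subseteq A$ for large $N$, and $x^ab_j\in A$ for
$a\ge j$. So $B/A$ is spanned by the $e(e-1)/2$ elements $x^ab_j$ with
$0\le a<j<e$.
\end{proof}

\section{Infinitely near points}

\begin{subsct}\emph{Multiplicities.}
Let $X$ be smooth of dimension at least 2, and $P$ a closed point of a
curve $C\subset X$. Put $X_0:=X$ and $P_0:=P$. Given $P_j\in X_j$, blow it
up to get $X_{j+1}$, and choose a closed point $P_{j+1}$ on the
exceptional divisor $E_{j+1}$. The points $Q=P_j$, $j\ge0$, reached in
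this way form the set $N(P)$ of points \emph{infinitely near} to $P$. For
$j\ge1$, the \emph{predecessor} of $P_j$ is $P_{j-1}$.

For $Q=P_j$, let $i(P,Q)$ be the number of divisors among
$E_1,\dotsc,E_j$ whose proper transforms pass through $Q$. Let $e(C,Q)$ be
the multiplicity at $Q$ of the proper transform of $C$; it is $0$ if the
transform misses $Q$. Define $e(Y,Q)$ in the same way for an effective
divisor $Y$.

Let $C'$ be the proper transform of $C$ on $X_1$. With $A$ and $B$ as in
Proposition~2.3,
\begin{equation}
\delta(C,P)=\dim B/A+\sum_{P'\mapsto P}\delta(C',P').\tag{3.1.1}
\end{equation}
If $P$ is singular, then $B\ne A$, because $\m B$ is principal. Thus
$\delta$ drops with each blowup until the curve is smooth.

A branch $\Gamma$ at $P$ singles out one sequence $P_0,P_1,\dotsc$, that
of its centers. Put $e_j:=e(\Gamma,P_j)$ and $i_j:=i(P,P_j)$. Then $e_j=1$
for large $j$.

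Let $Y$ be an effective divisor on $X_j$ that does not contain $\Gamma$,
and write $(Y\cdot\Gamma)$ for the order on $\Gamma$ of its local
equation. The pullback of $Y$ to $X_{j+1}$ is $Y'+e(Y,P_j)E_{j+1}$, where
$Y'$ is the proper transform. As $(E_{j+1}\cdot\Gamma)=e_j$, we obtain
\begin{equation}
(Y\cdot\Gamma)=(Y'\cdot\Gamma)+e(Y,P_j)\,e_j.\tag{3.1.2}
\end{equation}
\end{subsct}

\begin{lemma}
In the setting of Subsection~{\rm3.1}, the following sums have only
finitely many nonzero terms, and satisfy
\begin{gather}
\sum_{Q\in N(P)}e(C,Q)\bigl(e(C,Q)-1\bigr)\ge2\delta(C,P),\tag{3.2.1}\\
\sum_{j\ge0}e_j(i_j-1)=-1\quad\text{for each branch $\Gamma$ at $P$}.
\tag{3.2.2}
\end{gather}
\end{lemma}

\begin{proof}
The first assertion follows from (3.1.1) and Proposition~2.3 by induction
on $\delta(C,P)$.

The second is a form of the classical proximity relations. Let $G_j$ be
the sum of the proper transforms of $E_1,\dotsc,E_j$ on $X_j$, and put
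$g_j:=(G_j\cdot\Gamma)$; so $g_0=0$. These transforms are smooth, so $G_j$
has multiplicity $i_j$ at $P_j$. Since $G_{j+1}=G_j'+E_{j+1}$, Formula
(3.1.2) gives
\[
g_j-g_{j+1}=e_j(i_j-1).
\]
For $j\ge1$, both $i_j$ and $g_j$ are positive. So $g_1,g_2,\dotsc$ is
nonincreasing, and hence eventually constant. Therefore, for large $j$, we
have $i_j=1$, and then $g_j=(E_j\cdot\Gamma)=e_{j-1}=1$. Now sum the
displayed equation over $j$.
\end{proof}

\section{Foliations}

\begin{subsct}\emph{Orders along branches.}
A \emph{foliation} of a $k$-scheme $X$ of finite type is a nonzero map
$\eta\colon\Omega^1_X\to\cL$ with $\cL$ invertible. Its \emph{singular
locus} is the subscheme $S$ such that $\eta$ has image $\cI_S\cL$. A
closed curve $C\subseteq X$ is a \emph{leaf} if $C\cap S$ is finite and
$\eta|C$ factors through a map $\mu\colon\Omega^1_C\to\cL|C$. In that
case, the image of $\mu$ consists of the sections of $\cL|C$ that vanish
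on the scheme $C\cap S$. Moreover, $\mu$ is bijective at the generic
points of $C$.

Let $C$ be a projective leaf, and $P\in C$ a closed point. After
trivializing $\cL$ at $P$, we get a derivation $D:=\mu\circ d$ of
$\cO_{C,P}$. It extends to the total ring of fractions, and is nonzero on
every component. For a branch $\Gamma$ at $P$, put
\[
z(\Gamma):=\ord_\Gamma(Dt_\Gamma).
\]
This integer is the order at $\Gamma$ of $\mu$, viewed as a rational
section of $(\Omega^1_{\overline C})^{-1}\otimes\cL$. It is nonnegative
when $C$ is smooth at $P$. The sum of all the $z(\Gamma)$ is
$\deg(\cL|C)-\deg\Omega^1_{\overline C}$, so (2.1.1) gives
\begin{equation}
2p_a(C)-2-\deg(\cL|C)\le\sum_{P\in\Sing C}
\Bigl(2\delta(C,P)-\sum_{\Gamma\text{ at }P}z(\Gamma)\Bigr).\tag{4.1.1}
\end{equation}
\end{subsct}

\begin{lemma}
Let $\Gamma$ be a branch of a leaf $C$ at a singular point $P$ of $C$.

{\rm(1)} If $p=0$, then $z(\Gamma)\ge1$.

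{\rm(2)} In any characteristic, $z(\Gamma)\ge-(e_0+\dotsb+e_{s-1})$, where
$P_s$ is the first center of $\Gamma$ at which the transform of $C$ is
smooth.
\end{lemma}

\begin{proof}
Put $A:=\cO_{C,P}$ and $t:=t_\Gamma$.

(1) On $k((t))$, the derivation $D$ acts as $(Dt)\,d/dt$, and similarly on
the other branches. By continuity, it preserves $\widehat A$. Suppose that
$c:=1-z(\Gamma)$ is positive. Since $p=0$, applying $D$ to an element of
finite positive order on $\Gamma$ lowers that order by exactly $c$.

For every large $N$, the ring $\widehat A$ contains the element $f$ equal
to $t^N$ on $\Gamma$ and to $0$ on the other branches. The orders of
$f,Df,D^2f,\dotsc$ on $\Gamma$ fall in steps of $c$ while they are
positive, and they cannot become negative. So some $D^jf$ has order $0$,
and $N=jc$. As $N$ is arbitrary, $c=1$. Furthermore, $D^jf$ is a unit of
$\widehat A$ that vanishes on every branch but $\Gamma$; so there is no
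other branch. Finally, $D^{N-1}f$ has order $1$. Hence
$\widehat A=k[[t]]$, although $P$ is singular, a contradiction.

(2) Take $x$ as in (2.3.1); its order on $\Gamma$ is $e_0$. For $y\in\m$,
\[
xD(y/x)=Dy-(y/x)Dx.
\]
So $xD$ preserves $A[\m/x]$, and hence its localization at $P_1$. After
$s$ such steps, we have a function $h$ of order $e_0+\dotsb+e_{s-1}$ on
$\Gamma$ such that $hD$ preserves the local ring at $P_s$. That ring is
$\cO_{\overline C,\Gamma}$. Thus $\ord_\Gamma(hDt)\ge0$.
\end{proof}

\begin{theorem}[Esteves--Kleiman]
Let $X$ be smooth of dimension at least $2$, and $C$ a projective leaf of
a foliation $\eta\colon\Omega^1_X\to\cL$. Let $P\in\Sing C$ and
$Q\in N(P)$. Put $\epsilon(C,Q):=1$ if $p>0$, if $e(C,Q)>0$, and if either
$Q=P$ or the predecessor $Q^-$ of $Q$ has $e(C,Q^-)>1$. In all other
cases, put $\epsilon(C,Q):=0$. Define
\[
\ell(C,Q):=e(C,Q)-2+i(P,Q)+\epsilon(C,Q).
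\]

{\rm(1)} We have
\[
2p_a(C)-2-\deg(\cL|C)\le
\sum_{P\in\Sing C}\ \sum_{Q\in N(P)}e(C,Q)\,\ell(C,Q).
\]

{\rm(2)} Let $Y\subset X$ be an effective divisor containing no component
of $C$. If $e(Y,Q)\ge\ell(C,Q)$ for all such $Q$ with $e(C,Q)>0$, then
\[
2p_a(C)-2-\deg(\cL|C)\le(Y\cdot C).
\]
\end{theorem}

\begin{proof}
Let $\Gamma$ be a branch at $P\in\Sing C$, and put
$\epsilon_j:=\epsilon(C,P_j)$. If $p=0$, then every $\epsilon_j$ is $0$.
If $p>0$, then $\epsilon_j=1$ exactly for $j\le s$, and $e_s=1$. In both
cases, Lemma~4.2 and (3.2.2) give
\[
-z(\Gamma)\le-1+\sum_je_j\epsilon_j=\sum_je_j(i_j-1+\epsilon_j).
\]
Sum over the branches at $P$, and add (3.2.1). The multiplicities of the
branches through $Q$ add up to $e(C,Q)$, so the result is
\[
2\delta(C,P)-\sum_{\Gamma\text{ at }P}z(\Gamma)
\le\sum_{Q\in N(P)}e(C,Q)\,\ell(C,Q).
\]
Now (1) follows from (4.1.1).

Iterating (3.1.2) gives $(Y\cdot\Gamma)\ge\sum_je_j\,e(Y,P_j)$. Also,
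$(Y\cdot C)$ is the sum of the nonnegative integers $(Y\cdot\Gamma)$ over
all the branches of $C$. Hence $(Y\cdot C)$ is at least the double sum in
(1), and (2) follows.
\end{proof}

\begin{subsct}\emph{Comparison with the original.}
Theorem~4.3 spells out two conventions that are needed to read \cite{EK},
Thm.~5.3. First, $P$ ranges there over all closed points. When $p>0$, the
extra points contribute $0$. When $p=0$, each smooth point of $C$ would
contribute $-1$, so these points must be left out. Second, the proof there
applies Noether's formula, which requires the divisor to contain no
component of $C$. This condition is necessary. Indeed, let $Y=C$ be the
negative section of the Hirzebruch surface $\mathbf F_3$, and let $\eta$
be a general vector field coming from the torus action. Then (2) would
read $-2\le-3$.

Lemma~4.2(2) also avoids a gap. The proof of \cite{EK}, Lem.~4.3, calls
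for a function in $\cO_{C,P}$ of order $e_0+\dotsb+e_j$, where $e_j$ is
the first multiplicity prime to $p$. There may be none. For $p=2$, the
branch $(t^4,\,t^6+t^7)$ has multiplicities $4,2,2,2,1$, but every order
below $12$ attained in its local ring is even.
\end{subsct}

\section{Projective space}

We begin with the identity of \cite{EK}, Prop.~5.2. The argument is the
one given there.

\begin{proposition}[Esteves--Kleiman]
If $C$ is a projective leaf of a foliation $\eta\colon\Omega^1_X\to\cL$
with singular locus $S$, then
\[
2p_a(C)-2-\deg(\cL|C)=\lambda(C)-\deg(C\cap S).
\]
\end{proposition}

\begin{proof}
The maps $\gamma$ and $\mu$ are generically bijective, and their targets
are torsion free. So both embed $\Omega^1_C/\text{torsion}$, with
colengths $\lambda(C)$ and $\deg(C\cap S)$. Computing the Euler
characteristic of this sheaf from each embedding, we get
\[
p_a(C)-1-\lambda(C)=\deg(\cL|C)+1-p_a(C)-\deg(C\cap S).\qedhere
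\]
\end{proof}

\begin{subsct}\emph{Coordinates.}
From now on, $X=\PP^n$ with $n\ge2$, and $C$ is a leaf of degree $d$ of a
foliation $\eta\colon\Omega^1_X\to\cO_X(m-1)$. Let $W$ be the finite
scheme $C\cap S$. Choose coordinates $x_0,\dotsc,x_n$ so that the
hyperplane $H:x_0=0$ misses $W$ and contains no component of $C$.

By the Euler sequence and the vanishing of $H^1(\cO_X(m-1))$, the map
$\eta$ is induced by a vector field
$\phi=\sum a_i\,\partial/\partial x_i$ whose coefficients are forms of
degree $m$; in particular, $m\ge0$. Explicitly, for any linear form $y$,
\begin{equation}
\eta\bigl(d(y/x_i)\bigr)=(x_i\,\phi y-y\,a_i)/x_i^2.\tag{5.2.1}
\end{equation}
Given a form $g$ of degree $m-1$, we may replace each $a_i$ by $a_i-gx_i$
without changing $\eta$. (When $m=0$, the only such form is $0$.)
\end{subsct}

\begin{lemma}
If $a_0-gx_0$ vanishes on $W$ for some form $g$ of degree $m-1$, then
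$d=0$ in $k$.
\end{lemma}

\begin{proof}
We may assume $g=0$. Since $\mu$ is generically bijective, there is a
rational differential $\theta$ on $\overline C$ with
\[
\mu(\theta)=a_0/x_0.
\]
Let $P\in C$ be a closed point. Choose $i$ with $x_i(P)\ne0$, taking $i=0$
if $P\notin H$. Then $u:=x_0/x_i$ is a local equation of $H$, and (5.2.1)
gives
\[
\mu(\theta-du/u)=a_i/x_i.
\]
Near $P$, the section $a_i/x_i$ is regular and vanishes on $W$. Indeed,
either $i=0$ and the hypothesis applies, or $P\in H$ and so $P\notin W$.
Hence $a_i/x_i$ lies in $\mu(\Omega^1_{C,P})$. Thus $\theta-du/u$ comes
from $\Omega^1_{C,P}$, and so is regular on every branch $\Gamma$ at $P$.
Therefore, in $k$,
\[
\Res_\Gamma\theta=\Res_\Gamma(du/u)=\ord_\Gamma u.
\]
These orders, taken over all branches of $C$, add up to $(H\cdot C)=d$.
The residue theorem now gives $d=0$ in $k$.
\end{proof}

\begin{theorem}[Esteves--Kleiman]
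Let $n\ge2$, and let $C\subset\PP^n$ be a leaf of a foliation
$\eta\colon\Omega^1_{\PP^n}\to\cO_{\PP^n}(m-1)$ with singular locus $S$.
Suppose that $p$ does not divide $d:=\deg C$. Then
\[
2p_a(C)-(d-1)(m-1)\le\lambda(C).
\]
If equality holds, then $C\cap S$ has degree $m+1$ and is contained in a
line $M$, which either lies in $S$ or is a leaf.
\end{theorem}

\begin{proof}
By Proposition~5.1, the right side minus the left side equals
$\deg W-(m+1)$. Put $R:=H^0(\cO_W)$, and let $V\subseteq R$ be spanned by
$1,x_1/x_0,\dotsc,x_n/x_0$. Then $V^j$ consists of the restrictions of the
functions $g/x_0^j$ with $g$ a form of degree $j$. By Lemma~5.3, the
element $a_0/x_0^m$ of $V^m$ is not in $V^{m-1}$. So Lemma~2.2 gives
\[
0=V^{-1}\subsetneq V^0\subsetneq\dotsb\subsetneq V^m\subseteq R.
\]
Hence $\deg W=\dim R\ge m+1$, which proves the inequality.

Suppose $\deg W=m+1$. Then $V^m=R$, and each step of the chain raises the
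dimension by $1$; so $\dim V\le2$. Hence at least $n-1$ independent linear
forms vanish on $W$. Choose $n-1$ of them; they cut out a line
$M\supset W$.

Let $y$ be one of these forms. By (5.2.1), the form $x_0\,\phi y-ya_0$
vanishes on $W$; hence so does $\phi y$. But $\phi y$ has degree $m$,
while $W$ is a subscheme of degree $m+1$ of the line $M$. So $\phi y$
vanishes on $M$. By (5.2.1) again, $\eta|M$ kills the differentials
$d(y/x_i)$, and these generate the kernel of
$\Omega^1_X|M\to\Omega^1_M$. Thus $\eta|M$ factors through $\Omega^1_M$.
If $M\not\subseteq S$, then $M\cap S$ is finite, and $M$ is a leaf.
\end{proof}

\end{document}
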